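# Stream functions, stochastic areas and heat transfer in nonlinear chains of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two Brownian particles joined by a linear spring, a stream function fixes the orientation of the stationary probability current and gives the weak-coupling scaling of stochastic area with noise strength. We extend both results to overdamped chains with any number of particles, nonlinear attractive springs and possibly multistable pinning. Neither the coupling nor the temperature differences need be small. If the bath temperatures are nonincreasing along the chain and not all equal, the current projected onto every coordinate plane has a strictly positive stream function. All stochastic areas therefore grow, and heat flows toward the cold end across every bond. For linear springs, these rates lie between those of two harmonic chains. For polynomial potentials of arbitrary degrees, we determine the strong-noise exponent of every area and heat current.

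## I. Introduction

Noise-driven systems held away from equilibrium carry circulating probability currents, and detecting these currents is a direct way to establish irreversibility. They have been measured in beating flagella [1] and electrical circuits [2], and they are used to describe climate oscillations [3]. A convenient metric is the stochastic area, which is the area swept out by the trajectory in the plane of two observed variables [4]. It requires only two time series, however many degrees of freedom remain hidden.

For linear systems, the dependence of this area on probe separation, its large deviations and its use as a test statistic have all been analyzed [5–7]. For nonlinear systems, the closest work is that of Teitsworth and Neu [8], who expressed planar stochastic line integrals through a stream function. For two particles joined by a linear spring, they used a maximum principle to show that this function has the sign of the temperature difference. To leading order in the coupling, they also found that the area rate scales with noise amplitude as $\sigma^{4/p}$ when the pinning potential is homogeneous of degree $p$. In higher dimensions the current still has an antisymmetric potential [9], but this potential is not unique and the scalar maximum principle does not apply. Later studies bound dissipation in terms of vorticity [10], or infer the sense of rotation qualitatively from the curl of an effective force [11].

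The direction of heat transfer raises a similar difficulty. With two baths it follows from positivity of entropy production [12], but with more baths that single inequality is insufficient. Harmonic networks cannot cool their coldest bath [13,14], although their internal currents can run against the temperature gradient [13,15]. We know of no earlier result that fixes the signs of all areas or all bond currents in a nonlinear chain with many baths.

We consider $n\ge2$ particles with mobilities $\mu_i>0$ and bath temperatures $T_i$, with $k_B=1$. They obey the Itô equations

$$
dx_i=b_i(\mathbf x)\,dt+\sqrt{2D_i}\,dW_i,\qquad b_i=-\mu_i\partial_iU,\qquad D_i=\mu_iT_i, \tag{1}
$$

$$
U=\sum_{i=1}^n u_i(x_i)+\sum_{l=1}^{n-1}V_l(x_{l+1}-x_l). \tag{2}
$$

The potentials are smooth, with derivatives of polynomial growth. The pinning satisfies $u_i''\ge -C$ and $xu_i'(x)\ge x^2/C-C$, which allows double wells. Throughout, $C$ is a positive constant that may change from line to line. The spring stiffnesses $k_l:=V_l''$ are nonnegative, and positive almost everywhere. The temperatures satisfy

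$$
T_1\ge T_2\ge\dots\ge T_n>0,\qquad T_1>T_n. \tag{3}
$$

Let $\psi_{ij}$ be the stream function of the stationary current projected onto the $(x_i,x_j)$ plane, and let $\dot A_{ij}$ be the mean area rate in that plane. Let $\dot Q_l$ be the mean heat current from particle $l$ to particle $l+1$.

In Sec. II we transport line integrals along the stochastic flow. In Sec. III we use this to prove the main result: for all $i<j$ and all $l$,

$$
\psi_{ij}>0\ \text{ everywhere},\qquad \dot A_{ij}>0,\qquad \dot Q_l>0. \tag{4}
$$

We also treat nonreciprocal forces and a class of state-dependent noises, and we show that both the ordering (3) and the chain topology are needed.

In Sec. IV we take linear springs and pinning with $u_i''\ge K_i>0$, and prove

$$
\dot A^{\rm h}_{ij}(\bar K)\le\dot A_{ij}\le\dot A^{\rm h}_{ij}(K),\qquad \bar K_i:=\langle u_i''\rangle . \tag{5}
$$

Here $\dot A^{\rm h}_{ij}(K)$ is the area rate of the chain with each $u_i$ replaced by $K_ix^2/2$.

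In Sec. V the $u_i$ are polynomials of even degree $p\ge2$, and the $V_l$ are polynomials of even degree $q\ge2$. We set $T_i=\theta\tau_i$ and let $\theta\to\infty$ with everything else fixed. We prove that

$$
\dot A_{ij}\sim C_{ij}\,\theta^{\,1-\gamma m_{ij}},\qquad 
\dot Q_l\sim C_l'\,\theta^{(q-2)/\max(p,q)}\,\dot A_{l,l+1}, \tag{6}
$$

with finite positive constants $C_{ij}$ and $C_l'$, where

$$
\gamma:=\max\Big(0,\,1-\frac qp\Big),\qquad m_{ij}:=1+\min_{l:\ \tau_l>\tau_{l+1}}\big(|i-l|+|j-l-1|\big). \tag{7}
$$

Since $\sigma^2\propto\theta$, the exponent of Ref. [8] is the case $n=q=2$.

## II. Stochastic line integrals and the tangent flow

The drift in this section need not be a gradient. Write $B_{ij}:=\partial_jb_i$ and $D:=\mathrm{diag}(D_i)$, and assume:

**(a)** $\mathbf b$ is smooth, and it and all its derivatives grow at most polynomially.

**(b)** For some positive diagonal matrix $\mu$, and all $\mathbf x$ and $\boldsymbol\xi$,
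$$\boldsymbol\xi\cdot\mu^{-1}B\boldsymbol\xi\le C|\boldsymbol\xi|^2,\qquad \mathbf x\cdot\mu^{-1}\mathbf b\le C-|\mathbf x|^2/C .$$

The chain (1)–(2) satisfies both conditions, with $\mu=\mathrm{diag}(\mu_i)$.

The following consequences are standard [16,17]. The solution $\mathbf X(t)$ starting at $\mathbf x$ exists for all time and is smooth in $\mathbf x$. The tangent matrix $M_{ik}:=\partial X_i/\partial x_k$ obeys

$$
\dot M=B(\mathbf X(t))\,M,\qquad M(0)=I,\qquad |M(t)|\le Ce^{Ct}. \tag{8}
$$

All moments of $\mathbf X(t)$ and of its $\mathbf x$-derivatives grow at most polynomially in $\mathbf x$, locally uniformly in $t$. There is a unique stationary density $\rho$, which is smooth and positive and has all moments.

Interior elliptic estimates, on balls whose radius is a negative power of $1+|\mathbf x|$, bound each derivative of $\rho$ by a polynomial times the mass of the unit ball about $\mathbf x$. Hence $\rho$ and the current $\mathbf J:=\mathbf b\rho-D\nabla\rho$ decay faster than any power, as do their derivatives. These facts justify the differentiations and integrations by parts below.

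We write $E_{\mathbf x}$ for the noise average from a fixed initial point, and $\langle\cdot\rangle$ for the stationary average. The generator is $L=\sum_i(b_i\partial_i+D_i\partial_i^2)$.

The Stratonovich line integral $\int\mathbf g\cdot d\mathbf x$ grows at the mean rate [8]

$$
\Lambda[\mathbf g]:=\int\mathbf g\cdot\mathbf J\,d\mathbf x=\sum_k\langle b_kg_k+D_k\partial_kg_k\rangle . \tag{9}
$$

This rate vanishes when $\mathbf g$ is a gradient. Let $F_{kl}:=\partial_kg_l-\partial_lg_k$ denote the curl of $\mathbf g$.

We now pull $\mathbf g$ back along the flow. This is a standard operation for stochastic flows [18], and it also underlies probabilistic representations of fluid vorticity [19]. Define

$$
g^t_k(\mathbf x):=\sum_iE_{\mathbf x}\big[M_{ik}(t)\,g_i(\mathbf X(t))\big]. \tag{10}
$$

The Markov property and Itô's formula give $\partial_t\mathbf g^t=\mathcal L\mathbf g^t$, where $(\mathcal L\mathbf g)_k=Lg_k+\sum_lB_{lk}g_l$. Substituting $\partial_lg_k=F_{lk}+\partial_kg_l$, we obtain

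$$
(\mathcal L\mathbf g)_k=h_k+\partial_k\sum_l(b_lg_l+D_l\partial_lg_l),\qquad h_k:=\sum_l(b_lF_{lk}+D_l\partial_lF_{lk}).
$$

The gradient does not contribute to (9), so

$$
\Lambda[\mathcal L\mathbf g]=\sum_{k,l}\big\langle b_kb_lF_{lk}+b_kD_l\partial_lF_{lk}+D_kB_{lk}F_{lk}+D_kb_l\partial_kF_{lk}+D_kD_l\partial_k\partial_lF_{lk}\big\rangle .
$$

By antisymmetry of $F$, the first and last terms sum to zero, and the second cancels the fourth. What remains is

$$
\Lambda[\mathcal L\mathbf g]=-\sum_{k<l}\langle S_{kl}F_{kl}\rangle,\qquad S:=DB^{T}-BD. \tag{11}
$$

Up to constant factors, the source $S$ is the generalized curl of Refs. [9,11].

The curl of $\mathbf g^t$ has components $\sum_{i,j}E_{\mathbf x}[M_{ik}M_{jl}F_{ij}(\mathbf X(t))]$. Applying (11) to $\mathbf g^t$ and integrating in time therefore gives

$$
\Lambda[\mathbf g]=\Lambda[\mathbf g^t]+\int_0^t\sum_{i<j}\big\langle Z_{ij}(s)F_{ij}(\mathbf X(s))\big\rangle\,ds, \tag{12}
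$$

where

$$
Z(t):=M(t)\,S(\mathbf X(0))\,M(t)^T. \tag{13}
$$

The antisymmetric matrix $Z$ is the source carried forward by the tangent flow. To use (12), we need the sign of $Z$ and control of the remainder $\Lambda[\mathbf g^t]$.

## III. Irreversible statistics of a chain – stream function approach

We add two assumptions:

**(c)** $B$ is tridiagonal, and its entries $B_{i,i\pm1}$ are nonnegative, and positive almost everywhere.

**(d)** The functions $S_{l,l+1}=D_lB_{l+1,l}-D_{l+1}B_{l,l+1}$ are nonnegative, and not all identically zero.

For the chain (1)–(2), $B_{l,l+1}=\mu_lk_l$ and $B_{l+1,l}=\mu_{l+1}k_l$. Thus

$$
S_{l,l+1}=\mu_l\mu_{l+1}k_l\,(T_l-T_{l+1}), \tag{14}
$$

and (d) is the ordering (3). The positivity of $\psi_{ij}$ uses only (a)–(d), so it also covers nonreciprocal forces.

We first show that $Z_{ij}\ge0$ for $i<j$. The mechanism is the total positivity of tridiagonal flows, due to Schwarz [20] and reviewed in Ref. [21]. From (8), $\dot Z=BZ+ZB^T$, that is,

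$$
\dot Z_{ij}=(B_{ii}+B_{jj})Z_{ij}+\sum_\pm\big(B_{i,i\pm1}Z_{i\pm1,j}+B_{j,j\pm1}Z_{i,j\pm1}\big). \tag{15}
$$

Terms with an index outside $1,\dots,n$ are omitted. Because $Z_{ii}=0$, these equations close on the pairs $\alpha=(i,j)$ with $i<j$. They have the form

$$
\dot Z_\alpha=-\lambda_\alpha Z_\alpha+\sum_{\alpha'}w_{\alpha'\alpha}Z_{\alpha'},\qquad\lambda_\alpha:=-B_{ii}-B_{jj}.
$$

The sum is over at most four neighboring pairs, and each $w_{\alpha'\alpha}\ge0$ is an off-diagonal entry of $B$. Iterated variation of constants gives a sum over paths of neighboring pairs,

$$
Z_\alpha(t)=\sum_{m\ge1}\ \sum_{\alpha_1,\dots,\alpha_m=\alpha}S_{\alpha_1}(\mathbf X(0))
\int_{0<t_1<\dots<t_{m-1}<t}e^{-\int_0^t\lambda_{\alpha(s)}(\mathbf X(s))\,ds}\prod_{\nu=1}^{m-1}w_{\alpha_\nu\alpha_{\nu+1}}(\mathbf X(t_\nu))\,dt_\nu . \tag{16}
$$

Here $\alpha(s)=\alpha_\nu$ for $t_{\nu-1}\le s<t_\nu$, with $t_0=0$ and $t_m=t$.

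Every term is nonnegative, whatever the signs of the $\lambda_\alpha$. Any two pairs are joined by a path. Since $\mathbf X(s)$ has a density, almost surely the factors $w$ are positive at almost all times. Hence, almost surely on the event $S(\mathbf X(0))\neq0$, we have $Z_\alpha(t)>0$ for all $\alpha$ and all $t>0$. The same expansion applied to (8) shows that $M_{ik}\ge0$.

We next remove the remainder in (12). With nonconvex pinning, nearby trajectories can separate, so we cannot argue by contraction. We use the positivity of $M$ instead. Let $f_t(\mathbf x):=\sum_iE_{\mathbf x}X_i(t)$. For bounded $\mathbf g$, Eq. (10) gives $|g^t_k|\le\|\mathbf g\|_\infty\,\partial_kf_t$. Therefore

$$
|\Lambda[\mathbf g^t]|\le\|\mathbf g\|_\infty\Big(\int\frac{|\mathbf J|^2}{\rho}\,d\mathbf x\Big)^{1/2}\big\langle|\nabla f_t|^2\big\rangle^{1/2}. \tag{17}
$$

The integral is finite, by the argument of Ref. [22]. Indeed, for $\delta>0$, the identity $\int\mathbf J\cdot\nabla\ln(\rho+\delta)\,d\mathbf x=0$ and the Cauchy–Schwarz inequality give

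$$
\int\frac{\nabla\rho\cdot D\nabla\rho}{\rho+\delta}\,d\mathbf x\le\langle\mathbf b\cdot D^{-1}\mathbf b\rangle ,
$$

and we may let $\delta\to0$.

For the last factor in (17), $\partial_tf_t=Lf_t$ and $\langle L(f_t^2)\rangle=0$ imply

$$
\frac{d}{dt}\langle f_t^2\rangle=-2\langle\nabla f_t\cdot D\nabla f_t\rangle .
$$

Thus $\langle|\nabla f_t|^2\rangle$ is integrable over $0<t<\infty$. Along some sequence of times tending to infinity, we consequently have

$$
\langle|\nabla f_t|^2\rangle\to0,\qquad \langle M(t)\rangle\to0,\qquad\Lambda[\mathbf g^t]\to0. \tag{18}
$$

Now fix $i<j$, and integrate $(J_i,J_j)$ over the other $n-2$ coordinates. The resulting planar current $(\bar J_i,\bar J_j)$ is divergence free and rapidly decaying. It has a unique rapidly decaying stream function, with $\bar J_i=\partial_j\psi_{ij}$ and $\bar J_j=-\partial_i\psi_{ij}$. For a planar field $\mathbf g$ of polynomial growth, integration by parts gives, as in Ref. [8],

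$$
\Lambda[\mathbf g]=\int\psi_{ij}F_{ij}\,dx_i\,dx_j,\qquad\dot A_{ij}=\int\psi_{ij}\,dx_i\,dx_j. \tag{19}
$$

Let $\varphi(x_i,x_j)\ge0$ be smooth with compact support. Take $g_j=\int_{-\infty}^{x_i}\varphi(y,x_j)\,dy$, with all other components zero. This field is bounded, and $F_{ij}=\varphi$ is its only independent nonzero curl component. Equations (12), (18) and (19), with monotone convergence, yield

$$
\int\psi_{ij}\,\varphi\,dx_i\,dx_j=\int_0^\infty\big\langle Z_{ij}(t)\,\varphi(X_i(t),X_j(t))\big\rangle\,dt. \tag{20}
$$

It follows that $\psi_{ij}\ge0$. Equation (20) is then an equality of finite measures, so it holds for every measurable $\varphi\ge0$. In particular,

$$
\dot A_{ij}=\int_0^\infty\langle Z_{ij}(t)\rangle\,dt>0. \tag{21}
$$

To obtain pointwise positivity, define the measure

$$
\Psi_\alpha(d\mathbf y):=\int_0^\infty\langle Z_\alpha(t)\,\mathbf 1\{\mathbf X(t)\in d\mathbf y\}\rangle\,dt
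$$

on $\mathbb R^n$. Its planar marginal has density $\psi_\alpha$. Equation (15) implies $Z_\alpha(t+1)\ge Z_\alpha(t)\exp(-\int_t^{t+1}\lambda_\alpha\,ds)$. Choose any ball $\Omega$ with $\Psi_\alpha(\Omega)>0$, and retain only paths that stay in $\Omega$ during this last unit of time. The Markov property gives

$$
\Psi_\alpha(d\mathbf y)\ge e^{-\sup_\Omega\lambda_\alpha}\Big[\int_\Omega\Psi_\alpha(d\mathbf x)\,p_\Omega(\mathbf x,\mathbf y)\Big]d\mathbf y .
$$

Here $p_\Omega$ is the time-one transition density of the diffusion killed on leaving $\Omega$, which is continuous and positive inside $\Omega$. Since $\Omega$ can be arbitrarily large, the continuous function $\psi_{ij}$ is positive everywhere.

The value $\psi_{ij}(x_i,x_j)$ is the net upward flux through the half-line extending rightward from that point. The projected current thus circulates counterclockwise about every point of the plane. By (19), every planar line integral with nonnegative, nonzero curl has a positive mean growth rate.

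We turn to heat transfer in the chain (1)–(2). The heat absorbed from bath $l$ is the line integral of $\partial_lU\,dx_l$ [23]. Let $\dot Q_l$ be the mean rate of the line integral of $-V_l'\,dx_l$, which is the work done by particle $l$ on spring $l$. The forms $u_l'\,dx_l$ and $V_l'\,(dx_{l+1}-dx_l)$ are exact. Bath $l$ therefore supplies heat at the rate $\dot Q_l-\dot Q_{l-1}$, where $\dot Q_0=\dot Q_n=0$. The curl of $-V_l'\,dx_l$ is $k_l$, so

$$
\dot Q_l=\int k_l\,\psi_{l,l+1}\,dx_l\,dx_{l+1}>0. \tag{22}
$$

This completes the proof of (4).

The second law requires only that $\sum_l\dot Q_l(T_{l+1}^{-1}-T_l^{-1})\ge0$. For three distinct temperatures, this would permit $\dot Q_2<0$, so that heat from the hottest bath drives refrigeration of the coldest. Equation (22) excludes this for every chain in our class.

The argument extends to noise of the form $D_i=D_i(x_i)>0$, which partly answers a question raised in Ref. [8]. Put $y_i=\int^{x_i}D_i^{-1/2}dx$. In these variables the noise is additive and the drift is $b_i/\sqrt{D_i}-(\sqrt{D_i})'$. The off-diagonal entries of $B$ keep their signs, and the source becomes $S_{l,l+1}/\sqrt{D_lD_{l+1}}$. Stream functions are fluxes through curves, so increasing changes of the individual coordinates preserve their values. Hence $\psi_{ij}>0$ under (c) and (d), provided the change of variables is onto $\mathbb R^n$ and the new drift satisfies (a) and (b).

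Neither the ordering nor the topology can be dropped. Both counterexamples are harmonic, so their rates depend continuously on the parameters.

For the ordering, take $T_1=T_2<T_3$. Reflecting (4) gives $\dot Q_1<0$, and this persists when $T_1$ is raised slightly above $T_2$. Heat then crosses the first bond against the gradient, an effect also found in Ref. [15].

For the topology, take any connected network on $\{1,\dots,n\}$ other than the chain $1,2,\dots,n$. Some site $k$ has two neighbors $i<j$ that are both larger or both smaller than $k$. Otherwise the network would be a single increasing path. Keep only the springs $ik$ and $kj$, and choose a profile (3) with a single drop, as follows.

- If $k<i<j$, put the drop just before $j$. Applying (4) to the chain $i,k,j$ gives $\dot A_{ki}<0$.
- If $i<j<k$, put the drop just after $i$. The same argument gives $\dot A_{jk}<0$.

Restoring the remaining springs with small stiffness preserves these signs. The chain is therefore the only connected network for which (3) always forces every $\dot A_{ij}$ with $i<j$ to be positive.

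## IV. Effects of nonlinearity – comparison with harmonic chains

Let the springs be linear, so that $S$ and the $w_{\alpha'\alpha}$ are constants. The pinning enters the coefficients of (16) only through

$$
\lambda_{(i,j)}=\mu_i\big(u_i''+k_{i-1}+k_i\big)+\mu_j\big(u_j''+k_{j-1}+k_j\big),\qquad k_0=k_n=0 .
$$

By (21), $\dot A_{ij}$ is a sum of integrals, with fixed nonnegative weights, of the averages $\langle\exp(-\int_0^t\lambda_{\alpha(s)}\,ds)\rangle$. A confining harmonic chain has the same representation with constant $\lambda_\alpha$.

If $u_i''\ge K_i>0$, each exponential is at most its harmonic counterpart. This proves the upper bound in (5). The bound is strict unless $u_i''\equiv K_i$ for all $i$, because the paths in (16) visit every pair and $\rho>0$. Comparing the integrands in (20) also gives the pointwise bound

$$
0<\psi_{ij}\le\dot A^{\rm h}_{ij}(K)\,\rho_{ij}, \tag{23}
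$$

where $\rho_{ij}$ is the planar marginal of $\rho$.

For the lower bound, the path $\alpha(s)$ is deterministic and $\mathbf X(s)$ is stationary. Jensen's inequality gives

$$
\Big\langle e^{-\int_0^t\lambda_{\alpha(s)}(\mathbf X(s))\,ds}\Big\rangle\ge e^{-\int_0^t\langle\lambda_{\alpha(s)}\rangle\,ds}.
$$

The right side belongs to the harmonic chain with pinning $\bar K$, which proves the lower bound in (5).

The lower bound does not need convex pinning, because the comparison chain is automatically confining. To see this, apply the same Jensen argument to $M$. It gives $\langle M(t)\rangle\ge e^{\langle B\rangle t}\ge0$ entrywise. By (18), the matrix $\langle B\rangle=-\mu\langle\nabla^2U\rangle$ is stable, so $\langle\nabla^2U\rangle$ is positive definite.

Both bounds are equalities for harmonic pinning with $u_i''=K_i$. They also bound heat transfer, since $\dot Q_l=k_l\dot A_{l,l+1}$. Hard pinning thus reduces every area and every bond current, at any coupling and for any temperatures satisfying (3). Replacing stiffnesses by their averages is a familiar approximation in self-consistent phonon theory [24]. In the present model, using the exact stationary averages gives a rigorous lower bound.

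As an example, take the nonlinear system of Ref. [8], with $n=2$, $\mu_i=1$ and $u_i=x^2/2+x^4/4$. The identity $\langle L|\mathbf x|^2\rangle=0$ reads $\langle\mathbf x\cdot\nabla U\rangle=T_1+T_2$. It implies $\langle x_1^4+x_2^4\rangle\le T_1+T_2$, and hence $\langle x_1^2+x_2^2\rangle\le\sqrt{2(T_1+T_2)}$. For every spring constant $k>0$ and all $T_1>T_2$, Eq. (5) becomes

$$
\frac{k\,(T_1-T_2)}{2+2k+3\sqrt{2(T_1+T_2)}}\le\dot A_{12}<\frac{k\,(T_1-T_2)}{2+2k}. \tag{24}
$$

At fixed temperature ratio, the lower bound crosses over from $\sigma^2$ to $\sigma$, as do the simulations of Ref. [8].

## V. Scaling of stochastic area and heat transfer with noise intensity

We now prove (6). All constants in this section are independent of $\theta\ge1$. Put $d=\max(p,q)$, and rescale by $\mathbf x=\theta^{1/d}\mathbf y$ and $s=\theta^{1-2/d}t$. The rescaled chain has temperatures $\tau_i$ and energy $U_\theta(\mathbf y)=U(\theta^{1/d}\mathbf y)/\theta$. Its rates, marked by hats, satisfy

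$$
\dot A_{ij}=\theta\hat A_{ij},\qquad\dot Q_l=\theta^{2-2/d}\hat Q_l. \tag{25}
$$

One estimate applies in all cases. Let $\mathbf z=\theta^{-1/p}\mathbf x$ and $N(\mathbf z)=\sum_iz_i^2/\mu_i$. Since $\mathbf x\cdot\nabla U\ge|\mathbf x|^p/C-C$, the generator of $\mathbf z$ in the time $\theta^{1-2/p}t$ satisfies

$$
LN\le C-(1+|\mathbf z|^p)/C. \tag{26}
$$

It follows that $LN^\nu\le C_\nu-N^\nu/C_\nu$ for every integer $\nu\ge1$. All moments of $\mathbf z$ are therefore bounded uniformly in $\theta$, both in the stationary state and from bounded initial data.

*Pinning harder than the springs, $q<p$.* Here $\mathbf y=\mathbf z$, and we put $\varepsilon=\theta^{-\gamma}$. As $\theta\to\infty$, the coefficients of $U_\theta$ converge to those of $n$ uncoupled potentials proportional to $y_i^p$.

The rescaled sources and off-diagonal coefficients are $\varepsilon\hat S$ and $\varepsilon\hat w$. Both $\hat S$ and $\hat w$ are bounded by $C(1+|\mathbf y|^{q-2})$. They converge locally uniformly to multiples of $(y_{l+1}-y_l)^{q-2}$ for the relevant bond $l$. These multiples are positive, except for sources on bonds with $\tau_l=\tau_{l+1}$. Also $\lambda_\alpha\ge-\eta$, where $\eta=C\theta^{2/p-1}\to0$.

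With $\mathbf Y$ the rescaled trajectory, define

$$
R_\alpha f(\mathbf y):=\int_0^\infty E_{\mathbf y}\Big[e^{-\int_0^s\lambda_\alpha(\mathbf Y(s'))\,ds'}f(\mathbf Y(s))\Big]ds .
$$

Equations (16) and (21) and the Markov property give the exact expansion

$$
\hat A_\alpha=\sum_{m\ge1}\varepsilon^m\sum_{\alpha_1,\dots,\alpha_m=\alpha}\big\langle\hat S_{\alpha_1}R_{\alpha_1}\hat w_{\alpha_1\alpha_2}R_{\alpha_2}\cdots\hat w_{\alpha_{m-1}\alpha_m}R_{\alpha_m}1\big\rangle . \tag{27}
$$

Each $R$ acts on everything to its right. To control this series, we claim that for large $\theta$,

$$
R_\alpha(1+|\mathbf y|^p)\le C(1+|\mathbf y|^2). \tag{28}
$$

Let $Pf(\mathbf y):=E_{\mathbf y}[e^{-\int_0^1\lambda_\alpha ds}f(\mathbf Y(1))]$. From (26), there is a $\kappa<1$ such that

$$
E_{\mathbf y}N(\mathbf Y(1))\le\kappa N+C_1,\qquad\int_0^1E_{\mathbf y}(1+|\mathbf Y(s)|^p)\,ds\le C(1+N). \tag{29}
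$$

Choose $\kappa'\in(\kappa,1)$ and $N_0$ so that $\kappa N+C_1\le\kappa'N$ for $N\ge N_0$.

The limiting $\lambda_\alpha$ is nonnegative and vanishes only where $y_i=y_j=0$. The limiting $P1$ is therefore continuous and strictly less than one. Convergence to it is uniform on the compact set $\{N\le N_0\}$. Hence $P1\le1-3\delta$ on this set, for some $\delta>0$ and all large $\theta$.

Choose $\beta>0$ with $\beta(\kappa N_0+C_1)\le\delta$, and set $\Phi=1+\beta N$. Then

$$
P\Phi\le1-3\delta+e^\eta\delta\quad(N\le N_0),\qquad
P\Phi\le e^\eta\,\frac{1+\beta\kappa'N_0}{1+\beta N_0}\,\Phi\quad(N\ge N_0).
$$

For large $\theta$, these inequalities give $P\Phi\le(1-\delta')\Phi$ with a fixed $\delta'>0$. Split the time integral in $R_\alpha$ into unit intervals, use the second inequality in (29), and sum the geometric series. This proves (28). It also shows that the tail of the time integral is exponentially small, uniformly in $\theta$.

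Since $\hat w\,(1+|\mathbf y|^2)\le C(1+|\mathbf y|^p)$, each bracket in (27) is at most $C^m$. There are at most $4^{m-1}$ paths of $m$ pairs ending at $\alpha$. The series is thus dominated by a convergent geometric series when $\theta$ is large.

Each bracket also converges to its value for the uncoupled particles. On bounded time intervals, this follows from convergence of the coefficients and the uniform moment bounds. Large times are controlled by the tail estimate. The stationary laws converge because they are tight, and every limit point is the unique stationary law of the uncoupled system.

A nonzero term must start at a pair $(l,l+1)$ with $\tau_l>\tau_{l+1}$. The shortest path from this pair to $(i,j)$ has $|i-l|+|j-l-1|$ steps. To attain this length without the indices meeting, move the second index first if $j\ge l+1$, and the first index first otherwise. The leading order in (27) is therefore $m_{ij}$. Its limiting brackets are positive, since each factor is positive almost everywhere. We conclude that

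$$
\hat A_{ij}=\varepsilon^{m_{ij}}\big(C_{ij}+o(1)\big),\qquad C_{ij}>0 .
$$

By (20) and (22), $\hat Q_l$ is given by the same series with the final $1$ replaced by the rescaled stiffness of spring $l$. This supplies one more factor of $\varepsilon$, and the same estimates apply. Equation (25) now gives (6).

*Equal degrees, $q=p$.* Apply (9) to the forms $(y_i-y_j)\,dy_j$ and $-V_l'\,dy_l$. With rescaled potentials and drift, this gives

$$
\hat A_{ij}=\langle(y_i-y_j)b_j\rangle-\mu_j\tau_j,\qquad\hat Q_l=\langle-V_l'b_l+\mu_l\tau_lV_l''\rangle . \tag{30}
$$

The energy $U_\theta$ converges to its homogeneous part of degree $p$. By (26), the stationary laws and all their moments converge as well. The limiting chain satisfies (a)–(d), so the limits of (30) are positive by (4). This is (6) with $\gamma=0$.

*Springs harder than the pinning, $q>p$.* The rescaled pinning forces and curvatures are bounded, respectively, by

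$$
C\theta^{1/q-1/p}(1+|\mathbf z|)^{p-1}\qquad\text{and}\qquad C\theta^{2/q-2/p}(1+|\mathbf z|)^{p-2}.
$$

All their stationary moments therefore tend to zero.

Let $\Delta$ be the difference matrix, so that the spring extensions are $\mathbf r=\Delta\mathbf y$. Their drift is $-\Gamma\mathbf V'(\mathbf r)$ plus pinning forces, where $\Gamma=\Delta\mu\Delta^T$ is positive definite. Uniformly in $\theta$, we have $\mathbf r\cdot\mathbf V'(\mathbf r)\ge|\mathbf r|^q/C-C$. Apply the generator to powers of $\mathbf r\cdot\Gamma^{-1}\mathbf r$, average, and absorb the pinning terms by Young's inequality. This bounds all moments of $\mathbf r$ uniformly.

The stationary law of $\mathbf r$ thus converges, with its moments, to the unique stationary law of the extensions of the unpinned chain with springs proportional to $r^q$. The expressions (30) involve only extensions and pinning forces, so they have finite limits.

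These limits are positive. Equation (21) gives $\hat A_{ij}\ge\int_0^1\langle Z_{ij}\rangle\,ds$. On this time interval, the coefficients of (15) converge in law, as integrable functions of time, to those of the unpinned chain. The initial value $S$ converges jointly with them. By Fatou's lemma, the limit of $\hat A_{ij}$ is at least the corresponding integral for that chain, which is positive by (16). Including the factor $k_l$ gives the same conclusion for $\hat Q_l$. This completes the proof of (6).

The leading coefficient is simple when $q=2<p$ and the two probes straddle a temperature drop. The limiting particles are independent, so the first term of (27) gives

$$
\dot A_{l,l+1}\sim\theta^{2/p}\,\mu_l\mu_{l+1}k_l(\tau_l-\tau_{l+1})\int_0^\infty\chi_l(s)\chi_{l+1}(s)\,ds. \tag{31}
$$

Here $\chi_i(s)=\langle\partial Y_i(s)/\partial y_i\rangle$ is the equilibrium response of isolated particle $i$, at temperature $\tau_i$, in the leading monomial of $u_i$. The $\sigma^{4/p}$ law of Ref. [8] therefore holds at every fixed spring constant, for chains of any length, and without homogeneity or convexity of the pinning.

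Other pairs behave differently. For three particles with quartic pinning, linear springs and $T_1>T_2=T_3$, Eq. (6) gives

$$
\dot A_{12}\propto\sigma,\qquad\dot A_{13}\to\text{const}>0,\qquad\dot A_{23}\propto\sigma^{-1}.
$$

As all noise amplitudes are raised in proportion, the heat delivered to the third bath per unit time tends to zero.

## VI. Conclusions

The stream function approach extends to overdamped chains of any length, with positivity of the tangent flow on area elements taking the place of the planar maximum principle. A monotone temperature profile orients the current in every coordinate plane and the heat flow across every bond. Because (20) has a nonnegative integrand, it also gives the harmonic bounds (5) and the strong-noise laws (6). Nonlinearity lowers the scaling exponent of an area exactly when the pinning has higher degree than the springs. In that case the exponent also records the distance of the probes from the nearest temperature drop.

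The proofs use scalar displacements and overdamped motion, and the harmonic bounds require linear springs. Two questions remain open: whether some form of (4) survives inertia, and whether it holds when the noise acting on one particle depends on the positions of the others.
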